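\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Plane partitions fixed by two involutions]{Totally symmetric self-complementary plane partitions fixed by the involutions of Mills, Robbins and Rumsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1986, Mills, Robbins and Rumsey defined two involutions on totally symmetric self-complementary plane partitions. They conjectured that the fixed points, sorted by a boundary statistic, are equinumerous with half-turn symmetric and with vertically symmetric alternating sign matrices. We prove both conjectures, using a form of graphical condensation. Product formulas for the numbers of fixed points follow. We also show that, in odd order, the parity of the trace has the same distribution as the central entry of a half-turn symmetric alternating sign matrix.
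\end{abstract}

\maketitle

\section{Introduction}

A plane partition in a cube of side $2n$ can be drawn as a lozenge tiling of a regular hexagon. It is \textit{totally symmetric self-complementary} (a TSSCPP) if this tiling has all twelve symmetries of the hexagon. An \textit{alternating sign matrix} (an ASM) is a square matrix with entries $0,1,-1$ in which the nonzero entries of each row and column alternate in sign and add up to $1$. By theorems of Andrews \cite{An} and Zeilberger \cite{Z1}, the TSSCPPs in a cube of side $2n$ and the ASMs of order $n$ are both counted by
\begin{equation}\label{asm}
\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}.
\end{equation}

This coincidence was discovered by Mills, Robbins and Rumsey \cite{MRR}, who supported it with several finer conjectures. Their Conjectures 2 and 3, on boundary statistics, were proved by Fonseca and Zinn-Justin \cite{FZ}, and their Conjecture 7, on trapezoids, by Zeilberger \cite{Z1}. Our subject is their Conjectures 4 and 6. An ASM can be rotated and reflected, whereas a TSSCPP has no visible symmetry left to impose. Mills, Robbins and Rumsey nevertheless found two piecewise linear involutions $\rho$ and $\gamma$ on TSSCPPs that seem to imitate the half-turn and the vertical reflection. Conjecture 4 says that the fixed points of $\rho$ are equinumerous with half-turn symmetric ASMs. Conjecture 6 says the same of $\gamma$ and vertically symmetric ASMs. Both conjectures also keep track of the position of the $1$ on a side of the matrix.

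The closest earlier work is that of Ishikawa \cite{Is}, who described the fixed points by domino plane partitions. For $\gamma$ he obtained the generating function as a determinant depending on a variable $t$. He evaluated it at $t=1$, which proves the unrefined form of Conjecture 6. He also found a class of domino plane partitions with the same cardinality as the half-turn symmetric ASMs. Its relation to the fixed points of $\rho$ was left as a conjecture, and so was the evaluation of his determinants for general $t$. As far as we know, Conjecture 4 has remained open even in its unrefined form, and Conjecture 6 in its refined form.

In this paper we prove both conjectures in full, together with a further result about the central entry. One step of the proof resembles an idea from Byun's enumeration of tilings of hexagons with an intrusion \cite{By}. There, two families of regions that differ by a parity are treated together, because Kuo's graphical condensation \cite{K1} controls products with one factor from each family. A symmetry that identifies some of the regions then makes the condensation identity solvable. In our problem, a fixed point of $\rho$ splits into an even and an odd family of nonintersecting paths. A translation puts the two families in the same graph, and the sum of products that results is one side of a condensation identity. The other side is a determinant, which we evaluate by means of a hidden symmetry $t\mapsto 1-t$.

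Section 2 contains the definitions and the results. Section 3 collects the known theorems that we need and the condensation identity. Theorem \ref{main} is proved in Section 4, and Theorem \ref{center} in Section 5.

\section{Statement of main results}

Let $\B_n$ be the set of integer arrays $b=(b_{i,j})_{1\le i\le j\le n-1}$ that decrease weakly along rows and down columns and satisfy $n-i\le b_{i,j}\le n$. A bijection between $\B_n$ and the TSSCPPs in a cube of side $2n$ is given in \cite{MRR}, and the conjectures are stated there in terms of $\B_n$. With the conventions $b_{0,j}:=n$ and $b_{i,n}:=n-i$, the defining conditions read
\begin{equation}\label{ineq}
b_{i,j+1}\le b_{i,j}\le b_{i-1,j}\qquad(1\le i\le j\le n-1).
\end{equation}
The entries $b_{i,i+s}$, $1\le i\le n-1-s$, form \textit{diagonal $s$} of the array.

To \textit{flip} the entry $b_{i,j}$ is to replace it by the number $b'_{i,j}$ defined by
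\begin{equation*}
b_{i,j}+b'_{i,j}=
\begin{cases}
\min(b_{i-1,j},b_{i,j-1})+\max(b_{i,j+1},b_{i+1,j})&\text{if $i<j$,}\\
b_{i-1,i}+b_{i,i+1}&\text{if $i=j$.}
\end{cases}
\end{equation*}
Thus a flip reverses the interval of values that the neighbors of the entry allow. Let $\pi_r$ flip all the entries of diagonal $r-1$. The two involutions of \cite{MRR} are
\begin{equation*}
\rho:=\pi_2\pi_4\pi_6\cdots\qquad\text{and}\qquad\gamma:=\pi_1\pi_3\pi_5\cdots,
\end{equation*}
and the two statistics are\footnote{Here $\chi(\cdot)$ is $1$ if the statement holds and $0$ otherwise. For $n=1$ there is a single, empty array.}
\begin{equation*}
U_1(b):=\sum_{i=1}^{n-1}(b_{i,i}-b_{i,i+1}),\qquad
U_2(b):=\sum_{i=1}^{n-2}(b_{i,i+1}-b_{i,i+2})+\chi(b_{n-1,n-1}>1).
\end{equation*}
We set
\begin{equation*}
F_n(t):=\sum_{b\in\B_n,\ \rho(b)=b}t^{U_1(b)},\qquad
G_n(t):=\sum_{b\in\B_n,\ \gamma(b)=b}t^{U_2(b)}.
\end{equation*}
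For example, write an element of $\B_3$ as $(b_{1,1},b_{1,2},b_{2,2})$. The fixed points of $\rho$ are $(2,2,1)$, $(2,2,2)$ and $(3,3,3)$, and the only fixed point of $\gamma$ is $(3,3,2)$. Hence $F_3=1+t+t^2$ and $G_3=t^2$.

An ASM $(a_{i,j})$ of order $n$ is \textit{half-turn symmetric} if $a_{i,j}=a_{n+1-i,n+1-j}$ for all $i,j$. It is \textit{vertically symmetric} if $a_{i,j}=a_{i,n+1-j}$ for all $i,j$, which forces $n$ to be odd. Let $H_n(t)$ be the sum of $t^{j-1}$ over the half-turn symmetric ASMs of order $n$, where $a_{1,j}=1$. Let $V_n(t)$ be the sum of $t^{i}$ over the vertically symmetric ASMs of order $n$, where $a_{i,1}=1$. Our main theorem establishes Conjectures 4 and 6 of \cite{MRR}.

\begin{thm}\label{main}
For all positive integers $n$ and $m$,
\begin{equation}\label{mainH}
F_n(t)=H_n(t)
\end{equation}
and
\begin{equation}\label{mainV}
G_{2m+1}(t)=V_{2m+1}(t).
\end{equation}
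\end{thm}

The numbers $H_{2m}(1)$ and $V_{2m+1}(1)$ were determined by Kuperberg \cite{Ku}, and $H_{2m+1}(1)$ by Razumov and Stroganov \cite{RS2}. Their formulas now apply to the fixed points.

\begin{cor}\label{prod}
For every positive integer $m$,
\begin{equation*}
F_{2m}(1)=\prod_{i=0}^{m-1}\frac{(3i)!\,(3i+2)!}{(m+i)!^2},\qquad
F_{2m+1}(1)=\frac{m!\,(3m)!}{(2m)!^2}F_{2m}(1),\qquad
G_{2m+1}(1)=\prod_{i=1}^{m}\frac{(6i-2)!}{(2m+2i)!}.
\end{equation*}
\end{cor}

The central entry of a half-turn symmetric ASM of order $2m+1$ is $1$ or $-1$. Razumov and Stroganov \cite{RS2} proved that these two values occur in the ratio $(m+1):m$. Our second theorem finds the same splitting among the plane partitions. Let $\tr b:=\sum_{i=1}^{n-1}b_{i,i}$.

\begin{thm}\label{center}
Let $m$ be a positive integer. Among the fixed points of $\rho$ in $\B_{2m+1}$, those of even trace and those of odd trace occur in the ratio $(m+1):m$. Consequently, for $\varepsilon=\pm1$, the fixed points with $(-1)^{\tr b}=\varepsilon$ are equinumerous with the half-turn symmetric ASMs of order $2m+1$ whose central entry is $\varepsilon$.
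\end{thm}

\section{Preparation for the Proof}

We begin with the refined enumerations of ASMs. Let $A_m(t)$ be the sum of $t^{j-1}$ over all ASMs of order $m$, where $a_{1,j}=1$.

\begin{thm}\label{known}
Let $m$ be a positive integer.
\begin{enumerate}
\item[(a)] \textup{(Zeilberger \cite{Z2})} $A_m(t)$ is a positive constant multiple of
\[
\sum_{r=0}^{m-1}\binom{m+r-1}{r}\binom{2m-r-2}{m-1-r}t^r.
\]
\item[(b)] \textup{(Stroganov \cite{St2}; see also \cite{RS2})} $H_{2m}(t)=A_m(t)C_m(t)$, where $C_1(t)=1+t$ and, for $m\ge2$, $C_m(t)$ is a positive constant multiple of
\[
\sum_{r=0}^{m}\frac{\big(m(m-1)-r(m-r)\big)\,(m+r-2)!\,(2m-r-2)!}{r!\,(m-r)!}\,t^r.
\]
\item[(c)] \textup{(Razumov and Stroganov \cite{RS2})} $3H_{2m+1}(t)=A_{m+1}(t)C_m(t)+A_m(t)C_{m+1}(t)$.
\item[(d)] \textup{(Razumov and Stroganov \cite{RS1})} $(1+t)V_{2m+1}(t)=t^2\,V_{2m-1}(1)\,A_{2m}(t)/A_{2m}(0)$.
\end{enumerate}
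\end{thm}

The polynomials $A_m$, $C_m$ and $H_n$ are palindromic of degrees $m-1$, $m$ and $n-1$. If an ASM has a $1$ in a corner, the row and the column through that corner can be deleted. This gives the first two of the following relations, and the third follows from them and (b):
\begin{equation}\label{corner}
A_{m+1}(0)=A_m(1),\qquad H_{n+2}(0)=H_n(1),\qquad C_{m+1}(0)=C_m(1).
\end{equation}

Next we turn to paths. Consider the directed graph on $\mathbb Z\times\mathbb Z_{\ge0}$ with a \textit{vertical} edge from $(x,k)$ to $(x,k-1)$ and a \textit{slanted} edge from $(x,k)$ to $(x+1,k-1)$, for all $k\ge1$. The edges carry arbitrary weights, and all paths end in the row $k=0$. The \textit{end polynomial} of a vertex $v$ is the Laurent polynomial $\varphi_v(u)$ in which the coefficient of $u^x$ is the total weight of the paths from $v$ to $(x,0)$. For a finite set $I$ of vertices, $M(I)$ is the total weight of the families of vertex-disjoint paths with one path starting at each element of $I$. In particular $M(\emptyset)=1$.

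A sequence of distinct vertices $v_1,\dots,v_r$ is \textit{compatible} if, whenever $i<j$ and two paths from $v_i$ and $v_j$ are disjoint, the first ends to the left of the second. For Laurent polynomials $f=\sum f_xu^x$ and $g=\sum g_xu^x$, put
\begin{equation*}
\langle f,g\rangle:=\sum_{x,x'}\sgn(x'-x)f_xg_{x'},\qquad
(f\mid g):=\sum_xf_xg_x=\CT\big[f(u^{-1})g(u)\big],
\end{equation*}
where $\CT$ is the constant term in $u$. The difference $\sgn(d+1)-\sgn(d)$ equals $1$ for $d\in\{-1,0\}$ and $0$ for all other integers $d$. Therefore
\begin{equation}\label{diff}
\langle f,(u-1)g\rangle=(f\mid(1+u)g).
\end{equation}

\begin{thm}\label{paths}
Let $v_1,\dots,v_r$ be compatible.
\begin{enumerate}
\item[(a)] \textup{(Lindstr\"om \cite{Li}, Gessel and Viennot \cite{GV})} For $x_1<\dots<x_r$, the families of disjoint paths from $v_1,\dots,v_r$ to $(x_1,0),\dots,(x_r,0)$ have total weight $\det([u^{x_j}]\varphi_{v_i})$.
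\item[(b)] \textup{(Stembridge \cite{Ste})} If $r$ is even, then $M(\{v_1,\dots,v_r\})=\Pf(\langle\varphi_{v_i},\varphi_{v_j}\rangle)$.
\end{enumerate}
\end{thm}

We use graphical condensation in the following form.

\begin{lem}\label{cond}
Let $v_1,\dots,v_{2m}$ be compatible, let $I$ be the set of these vertices, and let $J$ be either $\{v_1,v_3,\dots,v_{2m-1}\}$ or $\{v_2,v_4,\dots,v_{2m}\}$. Then
\begin{equation*}
\sum_{S\subseteq J,\ |S|\text{ even}}M(S)\,M(I\setminus S)=\det_{1\le i,j\le m}\big(\langle\varphi_{v_{2i-1}},\varphi_{v_{2j}}\rangle\big).
\end{equation*}
\end{lem}

\begin{proof}
Identify $v_i$ with $i$. Skew-symmetric matrices $K$ and $N$ of order $2m$ satisfy the standard expansion (see \cite{Ste})
\[
\Pf(K+N)=\sum_{|S|\text{ even}}(-1)^{\sum_{i\in S}i-|S|/2}\Pf(K_S)\Pf(N_{I\setminus S}),
\]
where the subscripts denote principal submatrices. Take $N=(\langle\varphi_{v_i},\varphi_{v_j}\rangle)$, and let $K$ equal $-N$ on $J\times J$ and $0$ elsewhere. Only the sets $S\subseteq J$ contribute. For these, $\sum_{i\in S}i$ is even and $\Pf(K_S)=(-1)^{|S|/2}\Pf(N_S)$. By Theorem \ref{paths}(b), the right side is the sum in the lemma. On the left side, $K+N$ vanishes on $J\times J$. So only the matchings that pair $J$ with its complement contribute to its Pfaffian, and they give the determinant.
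\end{proof}

\textbf{Remark.} For $m=2$, with $i$ written for $v_i$, the lemma says
\[
M(\emptyset)M(1234)+M(24)M(13)=M(12)M(34)+M(14)M(23).
\]
This is Kuo's condensation in its non-bipartite form \cite{K2}. The connection between condensation and Pfaffian identities is explained in \cite{K2} and by Fulmek \cite{Fu}.

\section{A proof of Theorem 2.1}

The proof has five steps. We first encode a fixed point by two families of paths, and then use condensation to write $F_n$ as a determinant. In the third step we show that, up to explicit factors, $F_n$ and $G_n$ lie in certain small spaces of Laurent polynomials. In the fourth we show the same for $H_n$ and $V_n$. The last step is a uniqueness argument.

\medskip
\textbf{Step 1: two families of paths}

Regard a finite set $X\subset\mathbb Z$ as a set of particles. A \textit{run} of $X$ is a maximal subset of consecutive integers. Write $X\to Z$ if $Z$ arises when each particle of $X$ either stays or moves by $+1$, with no two landing on the same site. Define $X\Rightarrow Z$ in the same way with $+2$ in place of $+1$. In both cases $X$ and $Z$ determine which particles move, because the order of the particles is preserved (within each parity class, in the second case).

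A \textit{history} of order $n$ is a sequence of sets $X_n=\emptyset,X_{n-1},\dots,X_0$ such that $s\in X_s$ and $X_{s+1}\to X_s\setminus\{s\}$ for $0\le s\le n-1$. Then $X_s$ consists of $n-s$ sites of the interval $[s,2n-2-s]$. Let $\eta^s_1>\dots>\eta^s_{n-1-s}$ be the vacant sites of this interval, put $\eta^s_0:=2n-1-s$ and $\eta^s_{n-s}:=s-1$, and define
\begin{equation}\label{holes}
b_{i,i+s}:=\eta^s_i+i+s+1-n.
\end{equation}
This agrees with our conventions for $b_{0,j}$ and $b_{i,n}$, and it turns \eqref{ineq} into
\begin{equation}\label{inter}
\eta^{s+1}_i<\eta^s_i\le\eta^{s+1}_{i-1}\qquad(1\le i\le n-1-s).
\end{equation}
The sites strictly between $\eta^{s+1}_i$ and $\eta^{s+1}_{i-1}$, if there are any, form a run of $X_{s+1}$. In a step, an arbitrary lower part of each run stays and the rest moves. This leaves exactly one vacancy, in an arbitrary position, in $(\eta^{s+1}_i,\eta^{s+1}_{i-1}]$. Hence \eqref{inter} describes precisely the possible steps, and \eqref{holes} is a bijection between histories and $\B_n$. The run just considered has length $b_{i-1,i+s}-b_{i,i+s+1}$, and $b_{i,i+s}-b_{i,i+s+1}$ of its particles stay. In particular, $U_1(b)$ is the number of particles of $X_1$ that stay.

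\begin{lem}\label{jump}
The map $b\mapsto(X_0,X_2,X_4,\dots)$ is a bijection from the fixed points of $\rho$ in $\B_n$ onto the following sequences. The last term is $X_n=\emptyset$ if $n$ is even and $X_{n-1}=\{n-1\}$ if $n$ is odd, and for $0\le k<\lfloor n/2\rfloor$,
\begin{equation}\label{jumps}
X_{2k}=\{2k\}\sqcup\{c_k\}\sqcup W_k,\qquad c_k\in\{2k+1,2k+2\},\qquad X_{2k+2}\Rightarrow W_k.
\end{equation}
For $n\ge2$, $U_1(b)$ equals $\chi(c_0=1)$ plus the number of particles that stay in $X_2\Rightarrow W_0$.
\end{lem}

\begin{proof}
The conditions \eqref{ineq} link only adjacent diagonals. So once the even diagonals are given, the odd ones can be treated separately. The admissible fillings of diagonal $s=2k+1$ form a product of integer intervals, and $\pi_{s+1}$ reverses each interval. A fixed filling therefore exists if and only if the number of fillings is odd. It is then unique, and it is the average of all the fillings.

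The particle $s$ is the smallest one in $X_s$. It must land on the second smallest element $c_k$ of $X_{2k}$, so $c_k\in\{s,s+1\}$. Given this, and with $W_k=X_{2k}\setminus\{2k,c_k\}$, the fillings correspond to the sets $Z$ with $X_{2k+2}\to Z\to W_k$. Give weight $p$ to each move in the first of these steps and weight $q$ to each move in the second. By Theorem \ref{paths}(a), the total weight of the sets $Z$ is
\begin{equation}\label{pq}
\det\big([u^{x'}]\,u^x(1+pu)(1+qu)\big)_{x\in X_{2k+2},\ x'\in W_k}.
\end{equation}
Since $(1+u)^2\equiv1+u^2\pmod 2$, the value at $p=q=1$ has the same parity as the number of bijections from $X_{2k+2}$ to $W_k$ that add $0$ or $2$ to each element. That number is $1$ if $X_{2k+2}\Rightarrow W_k$ and $0$ otherwise. In \eqref{jumps}, $c_k$ is automatically the second smallest element, because all elements of $W_k$ are at least $2k+2$. This proves the first assertion.

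The numbers of moves in the two steps are affine functions of the filling, so at the fixed filling they take their average values. These two averages are equal, because \eqref{pq} is symmetric in $p$ and $q$. Their sum is the total displacement, which is twice the number of moves in $X_{2k+2}\Rightarrow W_k$. Thus each of the two steps has as many staying particles as $X_{2k+2}\Rightarrow W_k$. Take $k=0$, and note that the remaining particle $1$ of $X_1$ stays exactly when $c_0=1$.
\end{proof}

Now represent a particle of $X_{2k}$ at site $2x$ or $2x-1$ by the vertex $(x,k)$. The even particles trace out one family of disjoint paths and the odd particles another, and the two families do not constrain each other. Put
\[
P_k:=(k,k),\qquad Q_k:=(k+1,k).
\]
The particle $2k$ starts a path of the even family at $P_k$. The particle $c_k$ starts a path at $Q_k$, \textit{whichever family it joins}. Let $I_n$ consist of the first $n$ terms of the sequence $P_0,Q_0,P_1,Q_1,\dots$, and let $J_n$ be the set of the $Q_k$ in $I_n$. Give weight $t$ to the vertical edges from row $1$ to row $0$, and weight $1$ to all other edges. Summing over the set $S$ of starting points of the odd family, we get from Lemma \ref{jump}
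\begin{equation}\label{super}
F_n(t)=\sum_{S\subseteq J_n}t^{\chi(Q_0\in S)}M(S)\,M(I_n\setminus S).
\end{equation}

The sequence $P_0,Q_0,P_1,Q_1,\dots$ is compatible. Indeed, a path from a later vertex meets the row of an earlier vertex weakly to the right of that vertex, and two paths cannot change order without meeting. With $y:=u(1+u)$, the end polynomials of $P_k$ and $Q_k$ are $\alpha_k$ and $u\alpha_k$, where
\[
\alpha_0:=1,\qquad\alpha_k:=u(t+u)y^{k-1}\quad(k\ge1).
\]

The involution $\gamma$ reduces to $\rho$. Given $b\in\B_{2m+1}$, define $b^-\in\B_{2m}$ by $b^-_{i,j}:=b_{i,j+1}-1$. The history of $b^-$ is $X^-_s=X_{s+1}-1$, and $b$ is fixed by $\pi_3\pi_5\cdots$ if and only if $b^-$ is fixed by $\rho$. Also, $b$ is fixed by $\pi_1$ if and only if exactly half of each run of $X_1$ stays. In that case the particle $1$ stays, so $b_{2m,2m}>1$ and $U_2(b)=U_1(b^-)+1$. Hence
\begin{equation}\label{GF}
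G_{2m+1}(t)=t\sum_{b^-}t^{U_1(b^-)},
\end{equation}
where $b^-$ ranges over the fixed points of $\rho$ in $\B_{2m}$ for which all runs of $X^-_0$ have even length.

Finally, we record the top coefficients. By Lemma \ref{jump}, a fixed point of $\rho$ has $U_1=n-1$ exactly when $X_0=\{0,1\}\cup X_2$. The sets $X_2-2,X_4-2,\dots$ then describe an arbitrary fixed point in $\B_{n-2}$, and the runs of $X_0$ are all even if and only if those of $X_2$ are. Therefore
\begin{equation}\label{top}
[t^{n-1}]F_n=F_{n-2}(1)\quad(n\ge3),\qquad[t^{2m}]G_{2m+1}=G_{2m-1}(1)\quad(m\ge2).
\end{equation}

\medskip
\textbf{Step 2: condensation}

For $\lambda\in\{1,2\}$, let
\[
E^{(\lambda)}_{i,j}:=(\alpha_i\mid(\lambda+u)\alpha_j),\qquad
D^{(\lambda)}_k:=\det_{1\le i,j\le k}\big(E^{(\lambda)}_{i,j}\big),\qquad D^{(\lambda)}_0:=1.
\]
Determinants of this form appear in \cite{Is}. We write $[c_i\,;\,x_{i,j}]_k$ for the $k\times k$ matrix whose $i$th row is $(c_i,x_{i,1},\dots,x_{i,k-1})$. We claim that, for $m\ge1$,
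\begin{align}
G_{2m+1}&=t^2D^{(1)}_{m-1},\label{detG}\\
F_{2m}&=(1+t)D^{(2)}_{m-1},\label{detE}\\
F_{2m+1}&=(-1)^{m-1}\det\big[2^{i-1}(1+t)^2-t\delta_{i,1}\,;\,E^{(2)}_{i,j}\big]_m.\label{detO}
\end{align}

We start with \eqref{detG}. If all runs of $X^-_0$ in \eqref{GF} are even, then $X^-_0$ has $m$ even and $m$ odd elements, so $S=J_{2m}$. Let the even and the odd family end at $x_0<\dots<x_{m-1}$ and $x'_0<\dots<x'_{m-1}$. The runs are all even if and only if the sites $2x_i$ and $2x'_i-1$ are adjacent for every $i$, that is, $x'_i-x_i\in\{0,1\}$. By Theorem \ref{paths}(a), the indicator of this condition is $\det([u^{x'_j}]u^{x_i}(1+u))$. The same theorem and the Cauchy--Binet formula now give
\[
G_{2m+1}=t^2\det_{0\le i,j\le m-1}\big((1+u)\alpha_i\mid u\alpha_j\big)=t^2\det_{0\le i,j\le m-1}\big(\alpha_i\mid(1+u)\alpha_j\big).
\]
Row $0$ of the last matrix is $(1,0,\dots,0)$, and \eqref{detG} follows.

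Since $F_2=1+t$, we may assume $n\ge3$ in proving \eqref{detE} and \eqref{detO}. We first remove $P_0$ and $Q_0$ from \eqref{super}. No other path can reach $P_0$, and only the path from $P_1$ can reach $Q_0$. Fix $S\subseteq J_n\setminus\{Q_0\}$ and put $T=I_n\setminus(S\cup\{P_0,Q_0\})$. Write $M(T)=t\sigma_0+\sigma_1$, where the two terms collect the families in which $P_1$ uses its vertical and its slanted edge, respectively. The terms of \eqref{super} indexed by $S\cup\{Q_0\}$ and $S$ add up to
\[
M(S)\big(t(t\sigma_0+\sigma_1)+\sigma_1\big)=M(S)\big(t^2\sigma_0+(1+t)\sigma_1\big).
\]
This equals $\widetilde M(S)\widetilde M(T)$, where $\widetilde M$ is defined like $M$, except that the vertical and the slanted edge leaving $P_1$ have weights $t^2$ and $1+t$. (No path from another element of $I_n$ passes through $P_1$.)

Next, let $\widetilde I_n$ and $\widetilde J_n$ be obtained from $I_n$ and $J_n$ by replacing $P_0$ and $Q_0$ with the dummy vertices $(-1,0)$ and $(0,0)$. If $n$ is odd, we omit $(-1,0)$, so that $|\widetilde I_n|$ is always even. The dummy vertices do not affect $\widetilde M$, and exactly one of $S$ and $S\cup\{(0,0)\}$ has even size. Thus
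\[
F_n=\sum_{S\subseteq\widetilde J_n,\ |S|\text{ even}}\widetilde M(S)\,\widetilde M(\widetilde I_n\setminus S).
\]
Lemma \ref{cond} applies to this sum and yields
\begin{equation}\label{skew}
F_{2m}=\det\big(\langle\widetilde\alpha_i,\beta_j\rangle\big)_{0\le i,j\le m-1},\qquad
F_{2m+1}=\det\big(\langle\beta_j,\widetilde\alpha_i\rangle\big)_{1\le i\le m,\ 0\le j\le m-1}.
\end{equation}
Here $\widetilde\alpha_0=u^{-1}$, $\widetilde\alpha_1=t^2u+(1+t)u^2$ and $\widetilde\alpha_i=\alpha_i$ for $i\ge2$, while $\beta_0=1$ and $\beta_j=u\alpha_j$ for $j\ge1$.

By column operations, we may replace $\beta_1$ and $\beta_j$ ($j\ge2$) by
\[
\beta_1-(1+t)\beta_0=(u-1)\big(u^2+(1+t)(1+u)\big),\qquad
\beta_j-2\beta_{j-1}=(u-1)(u+2)\beta_{j-1}.
\]
By \eqref{diff}, the entries in column $j\ge1$ become $(\widetilde\alpha_i\mid\xi_j)$ in the first matrix and $-(\widetilde\alpha_i\mid\xi_j)$ in the second, where
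\[
\xi_1=(2+u)\alpha_1+2u+1+t,\qquad\xi_j=(2+u)\alpha_j\quad(j\ge2).
\]
For all $j\ge1$ we have
\[
(\widetilde\alpha_0\mid\xi_j)=0,\qquad(\widetilde\alpha_1\mid\xi_j)=(1+t)E^{(2)}_{1,j},\qquad(\widetilde\alpha_i\mid\xi_j)=E^{(2)}_{i,j}\quad(i\ge2).
\]
For $i=j=1$, both sides equal $(1+t)(2+t+2t^2)$. The remaining cases with $i\ge1$ hold because $\widetilde\alpha_1=(1+t)\alpha_1-tu$ and $u^2$ divides $\alpha_k$ for $k\ge2$. As $\langle\widetilde\alpha_0,\beta_0\rangle=1$, we obtain \eqref{detE}.

In the second matrix of \eqref{skew}, column $0$ has the entries $\widetilde\alpha_i(1)$. These are $(1+t)^2-t$ for $i=1$ and $2^{i-1}(1+t)$ for $i\ge2$. Dividing row $1$ by $1+t$ and multiplying column $0$ by $1+t$, we obtain \eqref{detO}.

\medskip
\textbf{Step 3: a linear condition on the determinants}

Put
\[
\theta:=\frac{1-t}{t},\qquad z:=2-t-t^{-1}=-t\theta^2,\qquad y_1:=t^2-t,\qquad y_2:=t^{-2}-t^{-1}.
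\]
Then $y_1+y_2=z^2-3z$ and $y_1y_2=z$. For $k\ge0$, define the following spaces of Laurent polynomials in $t$:
\begin{align*}
\LL^{(\lambda)}_k&:=\operatorname{span}_{\mathbb Q}\big\{(\lambda t+1-\lambda)y_1^i-(\lambda t^{-1}+1-\lambda)y_2^i\ :\ 0\le i\le k\big\},\\
\LL^{+}_k&:=\operatorname{span}_{\mathbb Q}\big\{y_1^i+y_2^i\ :\ 0\le i\le k\big\}.
\end{align*}
The goal of this step is to show that
\begin{equation}\label{member}
\theta^{2k+1}\frac{1+t}{t^2}G_{2k+3}\in\LL^{(1)}_k,\qquad
\theta^{2k+1}F_{2k+2}\in\LL^{(2)}_k,\qquad
\theta^{2k}F_{2k+1}\in\LL^{+}_k.
\end{equation}
The case $k=0$ is immediate from $\theta(1+t)=t^{-1}-t$, so let $k\ge1$.

Let $\bar y:=u^{-1}(1+u^{-1})$ and $w:=u+2+u^{-1}$. For polynomials $f(Y)$ and $g(Y)$, define
\[
\Phi(f,g):=\CT\big[(w-z)(\lambda+u)f(\bar y)g(y)\big].
\]
Since $(t+u)(t+u^{-1})=t(w-z)$, we have $E^{(\lambda)}_{i,j}=t\,\Phi(Y^{i-1},Y^{j-1})$. The computation rests on the identity
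\begin{equation}\label{key}
(w-z)(1+zy)=u^3\Delta(\bar y),\qquad\Delta(Y):=(Y-y_1)(Y-y_2)=Y^2-(z^2-3z)Y+z.
\end{equation}
To verify it, compare the coefficients of $1$, $z$ and $z^2$. They give $w=u^3\bar y^2$, $wy-1=u^3(3\bar y+1)$ and $y=u^3\bar y$, all of which are immediate.

Let $h_i:=\sum_{r=0}^iy_1^ry_2^{i-r}$, with $h_i=0$ for $i<0$. Thus
\begin{equation}\label{rec}
h_i-(z^2-3z)h_{i-1}+zh_{i-2}=\delta_{i,0}.
\end{equation}
For $i\ge1$, the polynomial $f_i(Y):=\sum_{r=0}^{i-1}h_{i-1-r}Y^r$ is monic of degree $i-1$, and
\begin{equation}\label{quot}
\Delta(Y)f_i(Y)=Y^{i+1}-h_iY+zh_{i-1}.
\end{equation}
Both $u^3$ and $u^3\bar y$ are polynomials divisible by $u$. Hence \eqref{key} and \eqref{quot} give, for $i,j\ge1$,
\begin{equation}\label{const}
\Phi\big(f_i,(1+zY)Y^{j-1}\big)=\CT\big[(\lambda+u)\bar y^{\,i}y^j\big]=:e_{i,j}.
\end{equation}
This number does not depend on $t$. It is the value of $E^{(\lambda)}_{i,j}$ at $t=1$.

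We also need $\Phi(f_i,1)$. From $(\lambda+u)\alpha_1=\lambda tu+(\lambda+t)u^2+u^3$ we find
\[
\Phi(1,1)=\lambda(2-z)+1,\qquad\Phi(Y,1)=\lambda+3-z,\qquad\Phi(Y^2,1)=1,
\]
and $\Phi(Y^r,1)=0$ for $r\ge3$. Therefore
\[
\Phi(f_i,1)=(\lambda(2-z)+1)h_{i-1}+(\lambda+3-z)h_{i-2}+h_{i-3}.
\]
Multiply by $z$, and use \eqref{rec} to eliminate first $zh_{i-3}$ and then $zh_{i-2}$. The result is
\begin{equation}\label{first}
z\Phi(f_i,1)=\delta_{i,1}-g_i,\qquad\text{where }g_i:=\lambda h_i+(1+(\lambda-1)z)h_{i-1}.
\end{equation}
Moreover, for $i\ge0$,
\begin{equation}\label{gi}
(t-t^{-1})g_i=(\lambda t+1-\lambda)y_1^i-(\lambda t^{-1}+1-\lambda)y_2^i,
\end{equation}
because the two sides agree for $i=0,1$ and satisfy the recurrence with characteristic polynomial $\Delta$.

In $\det(\Phi(Y^{i-1},Y^{j-1}))_{1\le i,j\le k}$, replace the row polynomials by $f_1,\dots,f_k$ and the column polynomials by $z,\ 1+zY,\ \dots,\ (1+zY)Y^{k-2}$. Both changes are triangular, with determinants $1$ and $z^k$. By \eqref{const} and \eqref{first},
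\begin{equation}\label{border}
(z/t)^kD^{(\lambda)}_k=\det\big[\delta_{i,1}-g_i\,;\,e_{i,j}\big]_k.
\end{equation}
Only the first column depends on $t$. Since $g_0=\lambda\ne0$, the determinant is a rational linear combination of $g_0,\dots,g_k$. Multiplying by $t-t^{-1}$ and using \eqref{gi}, we get $\theta^{2k+1}(1+t)D^{(\lambda)}_k\in\LL^{(\lambda)}_k$. By \eqref{detG} and \eqref{detE}, this proves the first two parts of \eqref{member}.

For the third part, take $\lambda=2$ and put $\ell(f):=(4-z)f(2)-f(0)$. Since $(1+t)^2=t(4-z)$, formula \eqref{detO} and the same change of rows give
\[
t^{-k}F_{2k+1}=(-1)^{k-1}\det\big[\ell(f_i)\,;\,\Phi(f_i,Y^{j-1})\big]_k.
\]
We have $\Delta(2)=(4-z)(1+2z)$, so \eqref{quot} yields $(1+2z)\ell(f_i)=2^{i+1}-g_i$. Together with \eqref{first}, this shows that
\begin{equation}\label{second}
z\Phi(f_i,1)-(1+2z)\ell(f_i)=\delta_{i,1}-2^{i+1}.
\end{equation}
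Replace the first column by $z\ell(f_i)$, the second (if $k\ge2$) by \eqref{second}, and the others by \eqref{const} with $1\le j\le k-2$. This is again a triangular change with determinant $z^k$, after which only the first column depends on $t$. So $\theta^{2k}F_{2k+1}$ is a rational linear combination of $z\ell(f_1),\dots,z\ell(f_k)$. Finally, with $f_0:=0$ we have $f_i=Yf_{i-1}+h_{i-1}$, whence
\[
z\ell(f_i)-2z\ell(f_{i-1})=-(y_1+y_2)h_{i-1}+2y_1y_2h_{i-2}=-(y_1^i+y_2^i).
\]
Thus $z\ell(f_i)\in\LL^+_k$ for $i\le k$, and \eqref{member} is proved.

\medskip
\textbf{Step 4: the same condition for alternating sign matrices}

We now show that
\begin{equation}\label{member2}
\theta^{2k+1}\frac{1+t}{t^2}V_{2k+3}\in\LL^{(1)}_k,\qquad
\theta^{2k+1}H_{2k+2}\in\LL^{(2)}_k,\qquad
\theta^{2k}H_{2k+1}\in\LL^{+}_k.
\end{equation}
We use a three-term equation of the kind found by Stroganov \cite{St1,St2}, and we include a short proof.

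\begin{lem}\label{three}
Let $R$ be $A_m$ or $C_m$, let $d$ be its degree, and put $\widehat R(t):=(1-t)^{2m-1}R(t)$. Then
\begin{equation}\label{stro}
\widehat R(t)+(-1)^d\widehat R(1-t)=(-t)^dR(1-t^{-1}).
\end{equation}
Consequently, as $t\to\infty$,
\begin{equation}\label{asym}
\widehat R(1-t)=(-1)^{d+1}\widehat R(t)\Big(1+(-1)^d\frac{R(1)}{R(0)}\,t^{1-2m}+O(t^{-2m})\Big).
\end{equation}
\end{lem}

\begin{proof}
Consider the rational function $N(v)\big(v(v-1)(v-t)\big)^{-m}$, where $N=1$ if $R=A_m$ and $N=1+t-3v$ if $R=C_m$. Put $\kappa_r=\binom{m+r-1}{r}$ and $\kappa_{-1}=0$. The residue at $v=0$ is $t^{1-2m}$ times
\[
\sum_{r=0}^{m-1}\kappa_r\kappa_{m-1-r}t^r\qquad\text{or}\qquad
\sum_{r=0}^{m}\big(\kappa_r\kappa_{m-1-r}+\kappa_{r-1}\kappa_{m-r}-3\kappa_{r-1}\kappa_{m-1-r}\big)t^r,
\]
respectively. The first sum is the one in Theorem \ref{known}(a). The second is $1+t$ for $m=1$, and for $m\ge2$ it is the sum in Theorem \ref{known}(b) divided by $(m-1)!^2$. After rescaling $R$, the residue at $0$ is therefore $t^{1-2m}R(t)$.

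The substitutions $v\mapsto1-v$ and $v\mapsto t(1-v)$ turn our function into a multiple of the same function with $t$ replaced by $1-t$ and by $1-t^{-1}$. They show that the residues at $1$ and at $t$ are
\[
(-1)^d(1-t)^{1-2m}R(1-t)\qquad\text{and}\qquad(-t)^{d+1-2m}(1-t)^{1-2m}R(1-t^{-1}).
\]
The function is $O(v^{-2})$ at infinity, so the three residues add up to $0$. This is \eqref{stro}. Since $R$ is palindromic, $\widehat R(t)$ has leading term $-R(0)t^{d+2m-1}$, and \eqref{asym} follows.
\end{proof}

Let $L(t)$ be $\theta^{n-1}A_n(t)$ or $\theta^{n-1}H_n(t)$. It is a Laurent polynomial of degree $n-1$ with $L(t^{-1})=(-1)^{n-1}L(t)$. So we can write
\[
L(t)=p(t)+(-1)^{n-1}p(t^{-1})
\]
with a polynomial $p$ of degree $n-1$. When $n$ is even, the constant term of $p$ may be chosen freely. Recall that a polynomial invariant under $t\mapsto1-t$ is a polynomial in $t^2-t$, and that an anti-invariant one is $2t-1$ times such a polynomial. All estimates below are for $t\to\infty$.

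First let $n=2k+2$ and $L=\theta^{n-1}A_n$, and choose $p(t)=tp_1(t)$. Then
\[
p_1(t)+o(1)=\frac{L(t)}{t}=\frac{\widehat A_n(t)}{(t(1-t))^{n}}.
\]
By \eqref{asym}, the right side changes by $o(1)$ under $t\mapsto1-t$. Hence $p_1(1-t)=p_1(t)$, and $L\in\LL^{(1)}_k$. By Theorem \ref{known}(d), this is the first part of \eqref{member2}.

Next let $n=2m=2k+2$ and $L=\theta^{n-1}H_n=\widehat A_m\widehat C_m/(t(1-t))^{2m-1}$. The leading term of $L$ is $-A_m(0)C_m(0)t^{2m-1}$, so \eqref{asym} gives
\begin{equation}\label{limit}
L(t)+L(1-t)=(-1)^m\big(A_m(0)C_m(1)-A_m(1)C_m(0)\big)+o(1).
\end{equation}
Thus $p(t)+p(1-t)$ is constant, and we may choose $p(0)$ so that it is zero. Hence $L\in\LL^{(2)}_k$.

Finally let $n=2k+1$ and $L=\theta^{2k}H_{2k+1}$. The case $k=0$ is trivial. For $k\ge1$, Theorem \ref{known}(c) gives $3L=(\widehat A_{k+1}\widehat C_k+\widehat A_k\widehat C_{k+1})/(t(1-t))^{2k}$. By \eqref{asym},
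\[
3\big(L(1-t)-L(t)\big)=(-1)^k\big(A_{k+1}(0)C_k(1)-A_k(1)C_{k+1}(0)\big)t+O(1).
\]
The coefficient of $t$ vanishes by \eqref{corner}. So $p(1-t)-p(t)$ is constant, and setting $t=\frac12$ shows that it is zero. Hence $L\in\LL^+_k$, and \eqref{member2} is proved.

\medskip
\textbf{Step 5: comparison}

Fix one of the three cases. Write $\LL_k$ for the corresponding space and $L_k$ for its element in \eqref{member2}. The spaces increase with $k$, and $\dim\LL_k\le k+1$. The numbers $H_n(1)$ and $V_{2m+1}(1)$ are positive, so $L_0,\dots,L_k$ vanish at $t=1$ to strictly increasing orders. They therefore form a basis of $\LL_k$. The element in \eqref{member} vanishes at $t=1$ to at least the same order as $L_k$, so it is a constant multiple of $L_k$.

Thus $F_n$ is a constant multiple of $H_n$, and $G_{2m+1}$ is a constant multiple of $V_{2m+1}$. We have $F_1=H_1=1$, $F_2=H_2=1+t$ and $G_3=V_3=t^2$. By \eqref{corner}, Theorem \ref{known}(d) and palindromicity,
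\[
[t^{n-1}]H_n=H_{n-2}(1),\qquad[t^{2m}]V_{2m+1}=V_{2m-1}(1).
\]
These are the same recursions as \eqref{top}. By induction all the constants are $1$, which proves \eqref{mainH} and \eqref{mainV}.
\begin{flushright}
\qedsymbol
\end{flushright}

\section{A proof of Theorem 2.3}

Let $n=2m+1$. By \eqref{holes}, the sum of the elements of $X_0$ is
\[
(n-1)(2n-1)-\tr b-\binom{n-1}{2}\equiv\tr b+m\pmod2.
\]
For a fixed point of $\rho$, this sum has the same parity as the number $|S|$ of odd particles in \eqref{super}. Let $N_m$ be the number of fixed points with $|S|$ even. Then
\begin{equation}\label{Zdef}
Z_m:=\sum_{b\in\B_{2m+1},\ \rho(b)=b}(-1)^{\tr b}=(-1)^m\big(2N_m-F_{2m+1}(1)\big).
\end{equation}
We must show that $Z_m=F_{2m+1}(1)/(2m+1)$. Throughout this section $\lambda=2$.

Set $t=1$ in \eqref{super}, discard $P_0$, and apply Lemma \ref{cond} to $Q_0,P_1,\dots,Q_{m-1},P_m$. This gives
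\[
N_m=\det\big(\langle uy^j,y^i\rangle\big)_{1\le i\le m,\ 0\le j\le m-1}=(-1)^{m-1}\det\big[2^i-\delta_{i,1}\,;\,e_{i,j}\big]_m.
\]
For the second equality, we replace $uy^j$ by $uy^j-2uy^{j-1}=(u-1)(u+2)uy^{j-1}$ for $j\ge1$ and use \eqref{diff}. On the other hand, \eqref{detO} gives $F_{2m+1}(1)=(-1)^{m-1}\det[2^{i+1}-\delta_{i,1}\,;\,e_{i,j}]_m$. By linearity in the first column, \eqref{Zdef} becomes
\[
Z_m=\det\big[\delta_{i,1}\,;\,e_{i,j}\big]_m.
\]

This determinant occurs in \eqref{border}, which shows that $(z/t)^mD^{(2)}_m=Z_m+\sum_{i=1}^m\nu_ig_i$ with constants $\nu_i$. Let $L=\theta^{2m+1}H_{2m+2}$. Multiplying by $t-t^{-1}$ and using \eqref{gi}, \eqref{detE} and Theorem \ref{main}, we get
\[
(-1)^{m+1}L(t)=Z_m(t-t^{-1})+\sum_{i=1}^m\nu_i\big((2t-1)y_1^i-(2t^{-1}-1)y_2^i\big).
\]
Each $(2t-1)y_1^i$ changes sign under $t\mapsto1-t$, and $y_2\to0$ as $|t|\to\infty$. Hence $(-1)^{m+1}(L(t)+L(1-t))$ tends to $Z_m$. We compare this with \eqref{limit}, with $m+1$ in place of $m$, and use \eqref{corner} to obtain
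\[
Z_m=A_m(1)C_{m+1}(1)-A_{m+1}(1)C_m(1).
\]

By \eqref{asm} and Corollary \ref{prod},
\[
\frac{C_m(1)}{A_m(1)}=\frac{H_{2m}(1)}{A_m(1)^2}=\prod_{i=0}^{m-1}\frac{3i+2}{3i+1}.
\]
So $A_m(1)C_{m+1}(1)=(3m+2)Z_m$ and $A_{m+1}(1)C_m(1)=(3m+1)Z_m$. By Theorem \ref{known}(c) and Theorem \ref{main}, these two numbers add up to $3F_{2m+1}(1)$. Therefore $F_{2m+1}(1)=(2m+1)Z_m$, which is the first assertion. The second follows from the first, from \eqref{mainH}, and from the result of \cite{RS2} quoted before the theorem.
\begin{flushright}
\qedsymbol
\end{flushright}

\section{Concluding Remarks}

Our proofs are not bijective. It would be interesting to match the pairs of path families in \eqref{super} directly with half-turn symmetric ASMs, and to learn what the number $|S|$ means for a matrix.

Theorems \ref{main} and \ref{center} do not combine into a statement about a joint distribution. For $n=3$, the fixed point of odd trace has $U_1=0$, while the matrix with central entry $-1$ contributes $t$ to $H_3(t)$. We leave open the problem of finding a natural sign on the fixed points of $\rho$ whose joint distribution with $U_1$ is that of the central entry and the position of the $1$ in the first row.

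\end{document}
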